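\documentclass[onecolumn,11pt]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newtheorem{remark}{\it Remark}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathsf{D}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\eps}{\varepsilon}
\begin{document}

\title{Coset codes achieve the capacity of an open set of multiple access channels with states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Padakandla and Pradhan showed that coset codes can beat unstructured codes on a multiple access channel with distributed transmitter states, even if the channel is neither additive nor symmetric. We prove a matching converse on an open set of channels. Perturb the transition matrix, state distribution and costs of the doubly dirty channel over any finite Abelian group by at most $\eps$. For a fraction of the perturbations that tends to one as $\eps\to0$, the capacity region is exactly the single-letter coset code region. These channels may be noisy and non-additive, and their states may be correlated. We show that the exceptional perturbations cannot be included. We also determine the capacity of explicit noiseless binary channels whose optimal test channels are non-uniform, including an example of Padakandla and Pradhan at small cost.
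\end{abstract}

\section{Introduction}

The capacity of a channel whose state is known non-causally to its only transmitter is attained by random binning \cite{GP}. The situation changes when two transmitters each know one component of the state. For this multiple access channel with distributed states (MAC-DSTx), Philosof and Zamir \cite{PZ} determined the capacity of the binary doubly dirty channel $Y=X_1\oplus S_1\oplus X_2\oplus S_2$ with uniform states. As in the source coding problem of K\"orner and Marton \cite{KM}, linear codes are optimal and the single-letter random binning region \cite{Jafar} is not.

Padakandla and Pradhan \cite{PP} extended the linear scheme to an arbitrary MAC-DSTx. With auxiliary variables $V_1,V_2$ in a finite field, their nested coset codes achieve
\begin{equation}\label{eq:pp}
R_1+R_2\le\min\{H(V_1|S_1),H(V_2|S_2)\}-H(V_1+V_2|Y).
\end{equation}
They also proposed a version for Abelian groups, and they showed numerically that the gain over random binning survives when the doubly dirty channel is perturbed. They gave no converse. To our knowledge, the discrete channels on which structured codes were known to be both advantageous and optimal are additive and have uniform states. Such channels form a set of measure zero. Is (\ref{eq:pp}) the capacity only because of their symmetry, or does it remain the capacity when the symmetry is broken?

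We show that it remains the capacity, exactly, for almost all nearby channels (Theorem \ref{thm:main} and Corollary \ref{cor:density}). The perturbation is arbitrary: the noise may depend on both inputs and both states, and the states may be biased and correlated. The result covers every finite Abelian group, and so both the binary and the quaternary doubly dirty channels of \cite{PP}.

The difficulty lies in the converse. The argument of \cite{PZ} uses the fact that adding an independent vector cannot reduce entropy. This is tight only when the codewords are uniform on cosets. Once the optimal $V_j$ are biased, the sum of the codewords has more entropy than either of them, and a converse must account for this excess exactly and for every code. We do so in three stages.

The first stage, in section \ref{sec:one}, treats noiseless binary channels. A genie marks a sparse set of positions, chosen so that $V_1$ is uniform elsewhere, and reveals $V_2$ on that set. The entropy inequality becomes tight again. The genie's disclosure has a price only if a sparse sample of the second codeword is far from i.i.d., and a code with that defect loses at least as much in quantizing its state. This gives explicit capacity results, among them Example 1 of \cite{PP} for $\tau\le1/18$.

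The second stage, in section \ref{sec:two}, handles noise, non-additivity and correlated states. The receiver need not be able to decode the sum of the codewords, so Fano's inequality cannot be applied to that sum. We compare the receiver instead with a noisier additive one assisted by a softened genie. The result is a converse for every stationary point of (\ref{eq:pp}) whose Lagrange multipliers are not too small. The third stage, in section \ref{sec:three}, shows that the multipliers are large enough for generic perturbations.

Capacity results for other models with states, in which only one encoder is informed, appear in \cite{KL,SSV,YLSP}, and a general outer bound appears in \cite{FM}. Heidari, Shirani and Pradhan \cite{HSP} enlarged the region of \cite{PP} with quasi-group codes; our theorem shows that no scheme enlarges it on the channels considered here. For the K\"orner--Marton problem, Nair and Wang \cite{NW} proved converses for some asymmetric sources, and Tsujino and Watanabe \cite{TW} characterized when multi-letter structured schemes improve on random binning.

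Several of our tools are borrowed. Auxiliary receivers in converses were developed by Gohari and Nair \cite{GN}, and Lemma \ref{lem:compare} is a form of the sum identity of Csisz\'ar and K\"orner \cite{CK}. The comparison of noise with erasures is in the spirit of \cite{Sam,PW}. Splitting a measure into a uniform part and a sparse remainder is the idea behind random restrictions in the analysis of Boolean functions; see for instance \cite{BKM}.

\section{Preliminaries: Notation and Divergence Identities}

\subsection{Notation}
Logarithms are natural, $h$ is the binary entropy function and $\TV$ is total variation distance. For $k\in\{1,2\}$, $k'$ denotes the other index. A subscript $\setminus i$ means that coordinate $i$ is omitted.

$G$ is a finite Abelian group of order $q\ge2$. For $0\le\nu<1-1/q$, the pmf $g_\nu$ on $G$ has mass $1-\nu$ at $0$ and $\nu/(q-1)$ at every other element. Adding noise with pmf $g_\nu$ amounts to replacing the symbol by a uniform one with probability $\nu q/(q-1)<1$. This channel has an invertible transition matrix.

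We use Pinsker's inequality and the bounds $\sum(\sqrt p-\sqrt{p'})^2\le D(p\|p')\le\sum(p-p')^2/p'$. We write $Z^{[a]}$ for a copy of $Z$ that is revealed with probability $a$ and erased otherwise. The following standard observation will be called the \emph{erasure bound}. If all rows of a channel dominate a common measure of mass $1-a$, then its output is a degraded version of $Z^{[a]}$, and the channel multiplies divergences by at most $a$.

\subsection{Divergence from a product reference}
Fix a reference pmf $\mu$ of full support on a finite set $\mathcal Z$. A \emph{view} of $Z$ is the output $A$ of a fixed channel with input $Z$. For a pmf $p$ on $\mathcal Z$, and for a pmf $Q$ on $\mathcal Z^n$ with the channel used memorylessly, put
\[
d_p(A)=D(p_A\|\mu_A),\qquad \DD(A)=D(Q_{A^n}\|\mu_A^{\,n}).
\]
Let $d_p(A|A')=d_p(A,A')-d_p(A')$, and define $\DD(A|A')$ likewise. If $U$ is jointly distributed with $Z_i$, then $d(A_i;U)$ and $d(A_i|A_i';U)$ denote the averages of $d_p(A)$ and $d_p(A|A')$, where $p$ is the conditional pmf of $Z_i$ given $U$. By convexity, these averages increase when $U$ is refined.

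\begin{lemma}\label{lem:compare}
For views $A,A'$ and $U_i=(A^{i-1},A'^{\,n}_{i+1})$,
\[
\DD(A)-\DD(A')=\sum_{i=1}^n\big[d(A_i;U_i)-d(A'_i;U_i)\big].
\]
\end{lemma}
\begin{IEEEproof}
Telescope over the divergences of $(A^i,A'^{\,n}_{i+1})$, $0\le i\le n$. Consecutive vectors share $U_i$, so the chain rule gives the $i$th summand.
\end{IEEEproof}

\begin{lemma}\label{lem:convex}
Let $\Delta(a)=\DD(Z^{[a]})$. For $a\le\alpha/2$ and $0<\alpha\le1$,
\[
\Delta(a)\le\frac a\alpha\Delta(\alpha),\qquad \sum_i d\big(Z_i;Z^{[a]}_{\setminus i}\big)\le\frac2\alpha\Delta(\alpha).
\]
\end{lemma}
\begin{IEEEproof}
The sum equals $\Delta'(a)$, and it increases with $a$. So $\Delta$ is convex and increasing, with $\Delta(0)=0$.
\end{IEEEproof}

Now let $T=t(Z)$ be a function of $Z$, called the \emph{label}, and define
\begin{equation}\label{eq:gamma}
\Gamma_p(A)=\E_p\log\frac{p(A)}{\mu(A|T)}=d_p(A|T)-I_p(T;A).
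\end{equation}
By Bayes' rule,
\begin{equation}\label{eq:bayes}
d_p(A)-d_p(A')=\Gamma_p(A)-\Gamma_p(A')+\E_p\log\frac{\mu(T|A)}{\mu(T|A')}.
\end{equation}
Let $t^*$ be a most likely label under $p$, and let $u=p(T\ne t^*)$. When the terms are finite,
\begin{equation}\label{eq:star}
\Gamma_p(A)=D(p_A\|\mu_{A|t^*})-\E_p\log\frac{\mu(A|T)}{\mu(A|t^*)}.
\end{equation}
The labels other than $t^*$ contribute at most $u\log(1/\min\mu)$ to $d_p(Z|T)$. The $\chi^2$ bound therefore gives
\begin{equation}\label{eq:local}
d_p(Z|T)\le C\Big(u+\sum_{z:\,t(z)=t^*}\big(p(z)-\mu(z|t^*)\big)^2\Big),
\end{equation}
where $C$ depends only on $|\mathcal Z|$ and $\min\mu$.

\section{MAC-DSTx: Definitions and the Capacity Theorem}

\subsection{Definitions: channel, codes and the coset code rate}
The states $(S_{1,i},S_{2,i})$ are i.i.d.\ with pmf $P$. Encoder $j$ maps its uniform message and $S_j^n$ to an input $X_j^n$. Write $Z_j=(S_j,X_j)$ and $Z=(Z_1,Z_2)$. The output is produced by a memoryless channel $W(y|z)$. A rate pair is achievable if the average error probability tends to zero while $\frac1n\sum_i\E\kappa_j(S_{j,i},X_{j,i})\le\tau_j+o(1)$ for $j=1,2$. The capacity region is the closure of the set of achievable pairs.

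Theorem 4 of \cite{PP} states that the region (\ref{eq:pp}) is achievable whenever $V_1,V_2$ take values in a finite field, $V_1-S_1-S_2-V_2$ is a Markov chain, $X_j$ is a function of $(V_j,S_j)$, and the cost constraints hold.

Except in section \ref{sec:one}, all alphabets are $G$, and
\[
V_j=S_j+X_j,\qquad T=t(Z)=V_1+V_2.
\]
A \emph{test channel} $r=(r_1,r_2)$ defines the pmf $\mu(z)=P(s_1,s_2)r_1(x_1|s_1)r_2(x_2|s_2)$. With entropies evaluated under $\mu$, let
\[
\Phi(r)=\min_jH(V_j|S_j)-H(T|Y),\qquad R^*=\max\{\Phi(r):\E_\mu\kappa_j\le\tau_j,\ j=1,2\}.
\]

In every converse below, $Q$ is the pmf of $Z^n$ given one message pair. Under $Q$ the states are i.i.d., and $X_1^n-S_1^n-S_2^n-X_2^n$ is a Markov chain. For any reference $\mu$, Fano's inequality gives
\begin{equation}\label{eq:fano}
n(R_1+R_2)-o(n)\le I(M_1,M_2;Y^n)\le\text{the average of $\DD(Y)$ over the messages}.
\end{equation}

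\subsection{Doubly dirty channels and their perturbations}
A \emph{base} is a triple $(G,\nu_0,\tau)$ with $0\le\nu_0<1-1/q$ and $0<\tau<1-1/q$. It describes the channel $Y=T+N_0$, where $N_0\sim g_{\nu_0}$, with independent uniform states, Hamming costs and budgets $\tau$. We write $g=g_\tau$.

\begin{definition}
The base is \emph{regular} if, for every joint pmf of $(V,S)$ on $G^2$ under which $V$ is not constant, and with $N_0$ independent of $V$,
\begin{equation}\label{eq:regular}
I(V;V+N_0)>H(S)+\E\log g(V-S).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:regular}
Every noiseless base is regular. A binary base is regular if $h(\nu_0)<-\log(1-\tau)$.
\end{lemma}

The proof is in appendix \ref{app:regular}. The binary condition says that $\tau$ lies above the threshold at which single-user dirty paper coding ceases to need time sharing \cite{BCW}.

\begin{definition}
For $\eps>0$, an \emph{$\eps$-perturbation} of the base is a MAC-DSTx such that, for all arguments,
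\[
|P(s_1,s_2)-q^{-2}|,\quad|W(y|z)-g_{\nu_0}(y-t(z))|,\quad|\kappa_j(s,x)-1_{\{x\ne0\}}|,\quad|\tau_j-\tau|
\]
are at most $\eps$. For a function $f$ on $G^2$, define the seminorm
\[
\iota(f)=\max_{s,s',x}|f(s,x)-f(s,0)-f(s',x)+f(s',0)|.
\]
Let $e_k(s,x)$ be the probability that $Y\ne T$ when $Z_k=(s,x)$, $S_{k'}$ is uniform and $X_{k'}\sim g$ is independent of it. The perturbation is \emph{$\theta$-generic} if $\iota(e_k)>\theta\eps$ for $k=1,2$. It is \emph{exchangeable} if it is unchanged when the two users are interchanged.
\end{definition}

Thus genericity asks that the effect of each user's input on the error probability depend on that user's state.

\subsection{The capacity theorem}
\begin{thm}\label{thm:main}
Let the base be regular and let $\theta>0$. There is an $\eps_0>0$ such that, for $\eps\le\eps_0$, every $\eps$-perturbation that is $\theta$-generic or exchangeable has capacity region
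\[
\{(R_1,R_2)\in[0,\infty)^2:R_1+R_2\le R^*\}.
\]
This region is achieved by codes whose bins are cosets of a common group code.
\end{thm}

\begin{corollary}\label{cor:density}
For a regular base, the set of channels with this capacity region has nonempty interior in the space of all parameters $(P,W,\kappa_1,\kappa_2,\tau_1,\tau_2)$. The fraction of $\eps$-perturbations that belong to it, in Lebesgue measure, tends to one as $\eps\to0$.
\end{corollary}
\begin{IEEEproof}
Genericity is an open condition. For small $\eps$, the admissible changes of $W$ form $\eps$ times a fixed polytope, and $\iota(e_k)$ dominates the absolute value of a nonzero linear functional of the change. So the fraction of perturbations that are not $\theta$-generic is $O(\theta)$. Let $\eps\to0$ and then $\theta\to0$.
\end{IEEEproof}

\begin{remark}
At the noiseless binary base, the sum rate of the random binning region is strictly below $h(\tau)$ \cite[Theorem 2]{PZ}. That sum rate is built from expressions $I(U_1U_2;Y)-I(U_1U_2;S_1S_2)$, which are continuous in the channel uniformly over the auxiliary alphabets. Hence random binning remains strictly suboptimal on the small perturbations of this base that Theorem \ref{thm:main} solves.
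\end{remark}

\section{Stage I: Noiseless Binary Channels}\label{sec:one}

Let $Y=V_1\oplus V_2$, where $V_j=f(S_j,X_j)\in\{0,1\}$. The state and input alphabets are arbitrary finite sets. The states are independent and identically distributed, and the users have the same cost function and the same budget $\tau$.

Let $\bar\kappa(s,v)$ be the least cost of an input that yields $V=v$ in state $s$. Suppose that $\gamma\ge0$ and that the pmf $r(v|s)\propto e^{-\gamma\bar\kappa(s,v)}$, supported on the attainable $v$, has mean cost $\tau$. Let $\mu$ be the resulting pmf of $(S,V)$. Put $b=|\E_\mu(-1)^V|$, assume $b<1$, and put $\zeta=\TV(\mu_{S|V=0},\mu_{S|V=1})$.

\begin{thm}\label{thm:binary}
If $8b\le(1+b)(1-b^2)\zeta^2$, the capacity region is $R_1+R_2\le H_\mu(V|S)$.
\end{thm}
\begin{IEEEproof}
Achievability is (\ref{eq:pp}). For the converse, give each pair $(S_j,V_j)$ the reference $\mu$, restricted to its support, and let $\beta=2b/(1+b)$.

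When $V_1$ takes its likelier value, set $B=1$ with probability $\beta$. In all other cases set $B=0$. Let $J$ consist of $B$ and, if $B=1$, of $V_2$. Under the reference, $V_1$ and $Y$ are both uniform given $B=0$, and both are determined by $J$ when $B=1$. Thus $\mu(Y|J)=\mu(V_1|J)$. Under $Q$, the vectors $V_1^n$ and $V_2^n$ remain independent given $J^n$, so $H(Y^n|J^n)\ge H(V_1^n|J^n)$. Therefore
\begin{equation}\label{eq:binchain}
\DD(Y)\le\DD(Y,J)\le\DD(V_1,J)\le\DD(V_1)+\DD(V_2^{[\beta]}).
\end{equation}
The last step holds because $J$ can be generated from $V_1$ and $V_2^{[\beta]}$, which are independent.

Drop the user index, and let $p$ be any pmf of $(S,V)$. Put $w=|p(V=1)-\mu(V=1)|$ and $\tilde p=\sum_vp(v)\mu_{S|V=v}$, so that $\TV(\tilde p,\mu_S)=\zeta w$. Then
\[
d_p(S)+d_p(S|V)\ge2\TV(p_S,\mu_S)^2+2\TV(p_S,\tilde p)^2\ge\zeta^2w^2\ge\frac{4\beta w^2}{1-b^2}\ge\beta\,d_p(V).
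\]
Apply Lemma \ref{lem:compare} to $V^{[\beta]}$ and $S$. Since $\DD(S)=0$,
\[
\DD(V^{[\beta]})\le\sum_id(S_i|V_i;U_i)\le\sum_id(S_i|V_i;V_{\setminus i},S_{i+1}^n)=\DD(S|V).
\]
Averaging (\ref{eq:binchain}) with its mirror image now gives
\[
\DD(Y)\le\frac12\sum_j\DD(S_j,V_j)\le\frac12\sum_{j,i}\E_Q[-\log r(V_{j,i}|S_{j,i})].
\]
The function $-\log r(v|s)-\gamma\bar\kappa(s,v)$ depends only on $s$. Averaged over the messages, the right side is therefore at most $nH_\mu(V|S)+o(n)$. Apply (\ref{eq:fano}).
\end{IEEEproof}

\begin{example}
Example 1 of \cite{PP} is $Y=(X_1\vee S_1)\oplus(X_2\vee S_2)$, with uniform states and Hamming cost. There the rate $\frac12h(2\tau)$ was shown achievable for $\tau\le\frac14$. Here $b=2\tau$ and $\zeta=1/(1+b)$, so the condition reads $8b\le1-b$. The capacity region is therefore $R_1+R_2\le\frac12h(2\tau)$ for $\tau\le1/18$.
\end{example}

\begin{example}
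Consider the binary doubly dirty channel with independent Bernoulli($p$) states and $\tau<\frac12$. With $m=|1-2p|$, we have $b=m(1-2\tau)$ and $\zeta=(1-m^2)(1-2\tau)/(1-b^2)$. The condition holds if $m\le(1-2\tau)/9$. Throughout this range the sum capacity is exactly $h(\tau)$, so biasing the states gains nothing.
\end{example}

\section{Stage II: A Converse for Noisy Non-Additive Channels}\label{sec:two}

Fix a regular base. The letters $c,C$ denote positive constants that depend only on the base and may change from line to line. We consider an $\eps$-perturbation and a test channel $r$ satisfying
\begin{equation}\label{eq:near}
\eps\le c_0,\qquad|r_k(x|s)-g(x)|\le c_0\quad\text{for all }k,s,x.
\end{equation}
The small constant $c_0$ is chosen last. The reference is the pmf $\mu$ defined by $r$.

\subsection{Stationary test channels}
Define
\[
\ell(z)=-\sum_yW(y|z)\log\mu(t(z)|y),\qquad\ell_k(s,x)=\E_\mu[\ell(Z)\mid Z_k=(s,x)],
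\]
so that $\E_\mu\ell=H(T|Y)$. Put $\omega=\max\ell-\min\ell$ and $\delta_k=\iota(\log r_k)$. Note that $r_k(x|s)=r_k(x|0)(1+O(\delta_k))$.

\begin{definition}\label{def:stationary}
A test channel that meets the cost constraints is \emph{stationary}, with multipliers $\lambda_k,\gamma_k\ge0$ and $\lambda_1+\lambda_2=1$, if for $k=1,2$:
\begin{enumerate}
\item[(a)] $\lambda_k\log r_k(x|s)+\ell_k(s,x)+\gamma_k\kappa_k(s,x)$ does not depend on $x$;
\item[(b)] $\lambda_k>0$ only if $H(V_k|S_k)=\min_jH(V_j|S_j)$, and $\gamma_k>0$ only if $\E_\mu\kappa_k=\tau_k$.
\end{enumerate}
\end{definition}

Comparing $x\ne0$ with $x=0$ in (a) gives $\gamma_k\le C(\lambda_k+\omega)$. Since $\iota(\kappa_k)\le4\eps$ and $\iota(\ell_k)\le2\omega$, applying $\iota$ to (a) yields
\begin{equation}\label{eq:kkt}
|\lambda_k\delta_k-\iota(\ell_k)|\le C\eps(\lambda_k+\omega),\qquad\lambda_k\delta_k\le C(\eps+\omega).
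\end{equation}

\begin{proposition}\label{prop:converse}
There is a $c_0>0$ with the following property. If (\ref{eq:near}) holds, $r$ is stationary, and
\begin{equation}\label{eq:small}
\eps+\omega\le c_0\min\{\lambda_1,\lambda_2\},
\end{equation}
then every achievable pair satisfies $R_1+R_2\le\Phi(r)$.
\end{proposition}

The proof moves from $Y$ to a noisy copy of $T$ accompanied by a genie. It then replaces $T$ by $V_1$, and finally compares $V_1$ with the state $S_1$. We first construct the genie.

\subsection{The auxiliary receiver}
Lemma \ref{lem:margin} in appendix \ref{app:single} supplies constants $\nu\in(\nu_0,1-1/q)$ and $c_1\in(0,1]$. Let $N\sim g_\nu$ and $E\sim\mathrm{Bernoulli}(\rho)$, with $\rho=c_1/4$, be independent of everything else. Put
\[
\beta=\beta_1=K(\eps+\delta_1),\qquad\mu^\circ(s_1,x_1,s_2)=q^{-2}r_1(x_1|0),
\]
where $K$ is a large constant. Then $|\mu^\circ/\mu-1|\le\beta/2$, and $\beta$ is small if $c_0$ is small. Generate a bit $B$ according to
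\begin{equation}\label{eq:B}
\Pr(B=0|z)=(1-\beta)\frac{\mu^\circ(s_1,x_1,s_2)}{\mu(s_1,x_1,s_2)}.
\end{equation}
For every $z$ we have $\beta/2\le\Pr(B=1|z)\le3\beta/2$. Unlike in section \ref{sec:one}, the event $B=1$ does not determine $V_1$. This keeps all likelihood ratios for $T$ bounded.

The genie $J$ consists of $(B,E)$, together with $X_1$ if $E=1$, and together with $(X_1,S_2,X_2)$ if $B=1$. Let $\Omega$ be $(V_1+N,J)$ with $X_2$ deleted. Under both $Q$ and the reference, $S_2^n$ is obtained from $Z_1^n$ through the memoryless channel $P(s_2|s_1)$. Hence $\Omega$ is a view of $Z_1$ alone.

\begin{lemma}\label{lem:genie}
Pointwise, $\mu(T|T+N,J)=\mu(V_1|V_1+N,J)=\mu(V_1|\Omega)$. Moreover, $\DD(T+N,J)\le\DD(V_1+N,J)$.
\end{lemma}
\begin{IEEEproof}
Under the reference and given $B=0$, the triple $(S_1,X_1,S_2)$ has pmf $\mu^\circ$. So $V_1$ is uniform and independent of $(X_1,Z_2)$. All three posteriors then equal $g_\nu(N)$, and $\mu(T+N|J)=\mu(V_1+N|J)=1/q$. If $B=1$, then $J$ determines $V_2$, so the same identities between $T$ and $V_1$ follow by translation. Deleting $X_2$ changes nothing, because given $S_2$ it is independent of $(Z_1,\Omega)$.

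For each value $j$, the product $P(s_1,s_2)\Pr(J=j|z)$ is a function of $z_1$ times a function of $z_2$. For $B=0$ this follows from (\ref{eq:B}), and for $B=1$ it holds because $j$ specifies $z_2$. Hence $Z_1^n$ and $Z_2^n$ are independent under $Q$ given $J^n$, and
\[
\DD(T+N,J)-\DD(V_1+N,J)=H(V_1^n+N^n|J^n)-H(T^n+N^n|J^n)\le0.
\]
\end{IEEEproof}

The next three lemmas are proved in appendices \ref{app:single}--\ref{app:errors}. Appendix \ref{app:single} fixes a constant $\alpha>0$. We write
\[
\Delta_k=\DD(Z_k^{[\alpha]}),
\]
which measures how far a sparse sample of user $k$'s states and inputs is from i.i.d.

\begin{lemma}\label{lem:single}
$\DD(\Omega)\le\sum_i\E_Q\big[\log\mu(V_{1,i}|\Omega_i)-\log r_1(X_{1,i}|S_{1,i})\big]-c\Delta_1$.
\end{lemma}

\begin{lemma}\label{lem:receiver}
With label $T$, every pmf $p$ of $Z$ satisfies $\Gamma_p(Y)\le\Gamma_p(T+N,J)$.
\end{lemma}

\begin{lemma}\label{lem:errors}
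We have $\DD(V_1+N,J)\le\DD(\Omega)+C\beta\Delta_2$, and
\begin{equation}\label{eq:bilinear}
\Big|\sum_i\Big[(\E_Q-\E_\mu)\ell(Z_i)-\sum_k(\E_Q-\E_\mu)\ell_k(Z_{k,i})\Big]\Big|\le C\omega(\Delta_1+\Delta_2).
\end{equation}
\end{lemma}

\subsection{Proof of Proposition \ref{prop:converse}}
Lemma \ref{lem:compare}, identity (\ref{eq:bayes}) and Lemma \ref{lem:receiver} give
\[
\DD(Y)\le\DD(T+N,J)+\sum_i\E_Q\big[-\ell(Z_i)-\log\mu(T_i|T_i+N_i,J_i)\big].
\]
Bound $\DD(T+N,J)$ by Lemmas \ref{lem:genie}, \ref{lem:errors} and \ref{lem:single}, in that order. The two posterior terms cancel by Lemma \ref{lem:genie}. The construction can be repeated with the users interchanged and $\beta_2=K(\eps+\delta_2)$. So for $k=1,2$,
\[
\DD(Y)\le\sum_i\E_Q\big[-\ell(Z_i)-\log r_k(X_{k,i}|S_{k,i})\big]-c\Delta_k+C\beta_k\Delta_{k'}.
\]
Take the average with weights $\lambda_k$, and use (\ref{eq:bilinear}). The function in Definition \ref{def:stationary}(a) depends only on $S_k$, so it has the same mean under $Q$ and $\mu$. We obtain
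\begin{align*}
\DD(Y)\le{}&n\Big(\sum_k\lambda_kH(V_k|S_k)-H(T|Y)\Big)+\sum_k\gamma_k\sum_i(\E_Q-\E_\mu)\kappa_k(Z_{k,i})\\
&-\sum_k\big(c\lambda_k-C\lambda_{k'}\beta_{k'}-C\omega\big)\Delta_k.
\end{align*}
By (\ref{eq:kkt}), $\lambda_{k'}\beta_{k'}\le C(\eps+\omega)$. So by (\ref{eq:small}) the coefficients of $\Delta_k$ in the last sum are nonnegative when $c_0$ is small. By Definition \ref{def:stationary}(b), the first term is $n\Phi(r)$, and the second is at most $o(n)$ after averaging over the messages. Now (\ref{eq:fano}) completes the proof. \hfill$\blacksquare$

\section{Stage III: Proof of the Capacity Theorem}\label{sec:three}

In this section, $o(\cdot)$ refers to $\eps\to0$ and is uniform over $\eps$-perturbations.

\subsection{The maximizing test channel}
For the unperturbed base and any $r$ that meets the costs, conditioning on $V_{k'}$ gives
\[
\Phi(r)\le I(V_k;V_k+N_0)-I(V_k;S_k)\le H(X_k|V_k)-H(N_0)\le H(g)-H(N_0).
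\]
Equality forces $V_k$ to be uniform and $X_k\sim g$ to be independent of it. So $(g,g)$ is the unique maximizer. The test channel $(g_{\tau-2\eps},g_{\tau-2\eps})$ meets the costs of every $\eps$-perturbation. By compactness, every maximizer $r$ of $\Phi$ for an $\eps$-perturbation satisfies $r_k=g+o(1)$. In particular (\ref{eq:near}) holds and $\delta_k=o(1)$.

Such an $r$ is stationary. To see this, maximize $a-H(T|Y)$ subject to $a\le H(V_k|S_k)$ and the cost constraints. Lagrange multipliers exist, because lowering $a$ and moving $r$ towards the zero input strictly relaxes all constraints. The derivative of $H(T|Y)$ in $r_k(x|s)$ is $P(S_k=s)\ell_k(s,x)$. So the Karush--Kuhn--Tucker conditions are those of Definition \ref{def:stationary}.

\subsection{Achievability}
If $G$ is the additive group of a field, achievability of $R^*$ is \cite[Theorem 4]{PP}. For general $G$ we give a short proof. It combines the group coding scheme outlined in \cite{PP} (see also \cite{SP}) with the hashing analysis of \cite{YAG}.

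We first claim that, for small $\eps$ and every proper subgroup $G'$,
\begin{equation}\label{eq:subgroup}
\frac{H(V_j+G'|S_j)}{\log|G/G'|}\ge\frac{H(V_j|S_j)}{\log q}.
\end{equation}
For $G'=\{0\}$ there is nothing to prove. Let $\eta=\tau q/(q-1)$, and let $\varphi(y)$ be the entropy of a variable on $e^y$ points that is uniform with probability $\eta$ and otherwise constant. Then $\varphi(0)=0$ and
\[
\varphi'(y)=\eta+w\log\big(1+(1-\eta)/w\big),\qquad w=\eta e^{-y}.
\]
So $\varphi$ is strictly concave and $\varphi(y)/y$ is strictly decreasing. Hence (\ref{eq:subgroup}) is strict at the base for $G'\ne\{0\}$, and it persists by continuity.

Fix $R_0<\min_jH(V_j|S_j)$ and let $l=\lfloor nR_0/\log q\rfloor$. Let $\mathbf A$ be a uniformly random $l\times n$ matrix over $\mathbb Z_q$, acting on $G^n$. If the entries of a vector generate $G'$, its image under $\mathbf A$ is uniform on $(G')^l$. Given a typical $s_j^n$, draw $V_j^n$ and $\tilde V_j^n$ independently from the test channel conditioned on joint typicality. For any $\eta'>0$ and a small enough typicality parameter,
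\[
q^l\Pr(\mathbf AV_j^n=\mathbf A\tilde V_j^n)\le1+\sum_{G'\ne G}|G/G'|^l\,e^{-n(H(V_j+G'|S_j)-\eta')}.
\]
By (\ref{eq:subgroup}) this tends to $1$ for small $\eta'$. Thus $\mathbf AV_j^n$ is asymptotically uniform in total variation, given $(\mathbf A,S_j^n)$.

Assign independent uniform syndromes $w_1(m)\in G^l$ to the messages of user 1, and one such syndrome $w_2$ to user 2. Each encoder draws $V_j^n$ as above, conditioned on having its syndrome, and sends $V_j^n-S_j^n$. It sends zero if this is impossible. The resulting pmf of $Z^n$ is within vanishing total variation of $\mu^n$.

The receiver looks for the $m$ such that $w_1(m)+w_2=\mathbf At^n$ for some $t^n$ jointly typical with $Y^n$. The correct message passes with probability tending to one. Each wrong message passes with probability at most $q^{-l}e^{n(H(T|Y)+\eta')}$. Fixing a good realization of all the random choices shows that $(R^*,0)$ is achievable. So is $(0,R^*)$, and time sharing gives the triangle.

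\subsection{The multipliers}
It remains to verify (\ref{eq:small}). Let $e(z)=1-W(t(z)|z)$, and put
\[
\Lambda=\log\frac{(q-1)(1-\nu_0)}{\nu_0}\quad\text{if }\nu_0>0,\qquad\Lambda=\log\frac1\eps\quad\text{if }\nu_0=0.
\]
We claim that
\begin{equation}\label{eq:ell}
\omega\le C\eps\Lambda,\qquad\ell_k=\text{const}+\Lambda e_k+o(\eps\Lambda).
\end{equation}
We use the fact that, given $Z_k$, the pmf of $Z_{k'}$ under $\mu$ is within $o(1)$ of the product of the uniform pmf and $g$.

Suppose $\nu_0=0$. For $y\ne t(z)$ we have $cW(y|z)\le\mu(t(z)|y)\le C\eps$, while $\mu(t|t)\ge1-C\eps$. Since $w\log(\eps/w)\le\eps$ for $0\le w\le\eps$, it follows that $\ell(z)=\Lambda e(z)+O(\eps)$. This gives (\ref{eq:ell}).

Suppose $\nu_0>0$. For independent uniform states, $V_k$ is within $O(\delta_k)$ of uniform, so $T$ is within $O(\delta_1\delta_2)$ of uniform. Consequently
\[
-\log\mu(t|y)=-\log g_{\nu_0}(y-t)+\xi(t,y),\qquad|\xi|\le C(\eps+\delta_1\delta_2).
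\]
It follows that $\omega\le C(\eps+\delta_1\delta_2)$. For a user with $\lambda_k\ge\frac12$, (\ref{eq:kkt}) then gives $\delta_k\le C(\eps+\delta_1\delta_2)$. Since $\delta_{k'}=o(1)$, we get $\delta_k=O(\eps)$. Hence $\xi$ and $\omega$ are $O(\eps)$, and
\[
\ell(z)=-\log(1-\nu_0)+\Lambda e(z)+\bar\xi(t(z))+O(\eps^2),
\]
where $\bar\xi(t)=\sum_yg_{\nu_0}(y-t)\xi(t,y)=O(\eps)$. Given $Z_k$, the label $T$ is within $o(1)$ of uniform. So $\bar\xi$ contributes a constant plus $o(\eps)$ to $\ell_k$, and (\ref{eq:ell}) follows.

For a $\theta$-generic perturbation, (\ref{eq:kkt}) and (\ref{eq:ell}) give
\[
\lambda_k(\delta_k+C\eps)\ge\iota(\ell_k)-C\eps\omega\ge(\theta-o(1))\eps\Lambda.
\]
Since $\delta_k+C\eps=o(1)$, we conclude that $(\eps+\omega)/\lambda_k\to0$. So (\ref{eq:small}) holds for small $\eps$, and Proposition \ref{prop:converse} bounds the sum rate by $\Phi(r)=R^*$.

For an exchangeable perturbation, maximize $\Phi$ over test channels with $r_1=r_2$ instead. The maximizer again tends to $(g,g)$. By symmetry it is stationary with $\lambda_1=\lambda_2=\frac12$, and $\omega=o(1)$ by (\ref{eq:ell}). Proposition \ref{prop:converse} bounds the sum rate by its value, which is at most $R^*$. This proves Theorem \ref{thm:main}. \hfill$\blacksquare$

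\begin{example}\label{ex:exception}
Some hypothesis on the perturbation is needed. Take the noiseless binary channel with independent states, $S_1\sim\mathrm{Bernoulli}(\frac12+\eps)$, $S_2$ uniform, $\tau_1=\tau$ and $\tau_2=\tau+\eps\le\frac12$. Here $R^*=h(\tau)$.

Let $X_1\sim\mathrm{Bernoulli}(\tau)$ be independent of $S_1$, and let $U$ be a uniform bit independent of the states. Let $X_2=1$ with probability $\tau+\eps$ if $S_2\ne U$, and with probability $\tau$ otherwise. The combined scheme of \cite[Theorem 5]{PP}, with user 2 alone using an unstructured layer, achieves the sum rate
\[
I(U;Y)-I(U;S_2)+\min\{H(V_1|S_1),H(V_2|U,S_2)\}=I(U;Y)+h(\tau).
\]
Since $V_2$ is correlated with $U$ and $V_1$ is biased, $I(U;Y)>0$. So the capacity exceeds $R^*$ for arbitrarily small $\eps$.
\end{example}

\section{Concluding Remarks}

The coset code rate of \cite{PP} is the exact capacity on a full-dimensional set of channels. Neither additivity nor symmetry is needed for its optimality. On this set, no combination with unstructured layers, no other algebraic structure and no multi-letter scheme can improve on it.

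The main theorem is local, and we have not computed $\eps_0$. In particular, we do not claim that it reaches the numerical channel in Example 2 of \cite{PP}. Example 1 of that paper remains open for $\tau>1/18$, as does the capacity of the general MAC-DSTx. Example \ref{ex:exception} suggests the next question: when one multiplier is very small, does a single unstructured layer on top of the coset code achieve the capacity?

\appendices
\section{Regular bases}\label{app:regular}
We prove Lemma \ref{lem:regular}. For $\nu_0=0$,
\[
H(S)+\E\log g(V-S)\le H(S)-H(S|V)\le H(V).
\]
Equality in the first step gives $S$ full support conditionally on each value of $V$. Equality in the second makes $V$ a function of $S$. Both can hold only if $V$ is constant.

In the binary case we may assume $a=\Pr(V=1)\in(0,\frac12]$. Put $w=\Pr(S\ne V)$ and $\gamma_0=\log\frac{1-\tau}\tau$. Then $\Pr(S=1)\le a+w$ and $\E\log g(V-S)=\log(1-\tau)-\gamma_0w$. The left side of (\ref{eq:regular}) is $I(a)=H(V+N_0)-h(\nu_0)$, which is at least $h(a)-h(\nu_0)$.

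If $a\le\tau$, the tangent to $h$ at $\tau$ bounds the right side of (\ref{eq:regular}) by $\gamma_0a$. The concave function $I(a)-\gamma_0a$ vanishes at $0$, and at $\tau$ it is at least $-\log(1-\tau)-h(\nu_0)>0$. So it is positive on $(0,\tau]$.

If $a\ge\tau$, then $H(S)\le h(a)+\gamma_0w$. The right side of (\ref{eq:regular}) is then at most $h(a)+\log(1-\tau)<I(a)$. \hfill$\blacksquare$

\section{An upper bound on $\DD(\Omega)$}\label{app:single}
We drop the user index and take $V$ as the label.

\begin{lemma}\label{lem:margin}
There are $\nu\in(\nu_0,1-1/q)$ and $c_1\in(0,1]$ such that, for $N\sim g_\nu$, small $c_0$ and every pmf $p$ of $(S,X)$,
\[
F(p):=\Gamma_p(S)+I_p(V;V+N)\ge c_1d_p(S|V).
\]
\end{lemma}
\begin{IEEEproof}
At the base, with $r=(g,g)$, we have $\mu(s|v)=g(v-s)$. So for $\nu=\nu_0$, regularity says that $F(p)>0$ whenever $V$ is not constant.

For $x_0\ne0$, let $\gamma_0=\log(g(0)/g(x_0))$ and $D_0=D(g_{\nu_0}(\cdot-x_0)\|g_{\nu_0})\in(0,\infty]$. Neither depends on $x_0$. Apply (\ref{eq:regular}) to $S\sim g$, with $V=x_0$ if $S=x_0$ and $V=0$ otherwise. The right side equals $g(x_0)\gamma_0$, and the left side is at most $g(x_0)D_0$. Hence $D_0>\gamma_0$. Fix $c'>0$ with $\gamma_0+2c'<D_0$.

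Let $v^*$ be a most likely value of $V$ and $u=p(V\ne v^*)$. We have
\[
I_p(V;V+N)\ge\sum_{v\ne v^*}p(v)D\big(g_\nu(\cdot-v)\|p_{V+N}\big).
\]
By lower semicontinuity of divergence, there is a $u_0>0$ such that this is at least $(\gamma_0+2c')u$ whenever $u\le u_0$ and $|\nu-\nu_0|\le u_0$. For small $c_0$, we also have $\log(\mu(s|v)/\mu(s|v^*))\le\gamma_0+c'$. So for $u\le u_0$, (\ref{eq:star}) gives
\[
F(p)\ge D(p_S\|\mu_{S|v^*})+c'u.
\]
The pmf $p_S$ differs from $s\mapsto p(S=s,V=v^*)$ by total mass $u$. Pinsker's inequality and (\ref{eq:local}) now give $F(p)\ge c\,d_p(S|V)$.

On the compact set $u\ge u_0$, regularity and continuity give $F\ge c$, provided that $\nu-\nu_0$ and $c_0$ are small. Since $d_p(S|V)\le C$, the lemma follows.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Lemma \ref{lem:single}]
For every input, $B=E=0$ with probability at least $1-\rho-2\beta$. The erasure bound therefore gives $d_p(\Omega|V)\le(\rho+2\beta)d_p(S|V)$. Also $I_p(V;\Omega)\ge I_p(V;V+N)$. For $\beta\le c_1/8$, Lemma \ref{lem:margin} yields
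\[
\Gamma_p(\Omega)\le\Gamma_p(S)-\tfrac12c_1d_p(S|V).
\]
Use Lemma \ref{lem:compare}, (\ref{eq:bayes}) and $\DD(S)=0$. With $U_i=(\Omega^{i-1},S_{i+1}^n)$ and $\sigma=\sum_id(S_i|V_i;U_i)$,
\[
\DD(\Omega)\le\sum_i\E_Q\big[\log\mu(V_i|\Omega_i)-\log r(X_i|S_i)\big]-\tfrac12c_1\sigma.
\]
It remains to show that $\DD(Z^{[\alpha]})\le\sigma$ for a constant $\alpha>0$.

The matrix $\mu(s|v)$ is close to the invertible matrix $g(v-s)$. With $\tilde p=\sum_vp(v)\mu_{S|V=v}$, we therefore have
\[
d_p(V)\le C\,\TV(\tilde p,\mu_S)^2\le C\big(d_p(S)+d_p(S|V)\big).
\]
Hence $\rho'd_p(Z)\le d_p(S)+d_p(S|V)$ for some constant $\rho'\in(0,\rho]$.

Let $L=(V+N,X)^{[\rho']}$. This view is a degraded version of $\Omega$, because $\Omega$ contains $(V+N,X)$ whenever $E=1$. Also $d_p(L)\le\rho'd_p(Z)$. By Lemma \ref{lem:compare} applied to $L$ and $S$,
\[
\DD(L)\le\sum_id(S_i|V_i;L^{i-1},S_{i+1}^n)\le\sigma.
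\]
Finally, the channel from $Z$ to $(V+N,X)$ is invertible. So $d_p(L)\ge\alpha\,d_p(Z)=d_p(Z^{[\alpha]})$ for all $p$ and a small constant $\alpha$. One more application of Lemma \ref{lem:compare} gives $\DD(Z^{[\alpha]})\le\DD(L)\le\sigma$.
\end{IEEEproof}

\section{An upper bound on $\Gamma_p(Y)$}\label{app:receiver}
We prove Lemma \ref{lem:receiver}. Let $t^*$ and $u$ be as in (\ref{eq:star}). The constants in this appendix do not depend on $K$.

\emph{The true receiver.} The rows $W(\cdot|z)$ with a common label dominate a measure of mass $1-q\eps$. So $d_p(Y|T)\le q\eps\,d_p(Z|T)$.

Let $N_1\sim g_{\nu_1}$, with $\nu_1=(\nu_0+\nu)/2$, and let $\Pi_0,\Pi_1$ be the transition matrices of the noises $N_0,N_1$. Under $p$, the channel from $T$ to $Y$ has a matrix $\Pi$ within $\eps$ of $\Pi_0$; for labels of probability zero, take the row from $\Pi_0$. The matrix $\Pi_0^{-1}\Pi_1$ has positive entries, so $\Pi^{-1}\Pi_1$ is stochastic for small $\eps$. Hence $I_p(T;Y)\ge I_p(T;T+N_1)$.

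The variable $T+N$ can be obtained by replacing $T+N_1$ with a uniform symbol with a fixed positive probability. So $I_p(T;T+N)\le(1-c)I_p(T;T+N_1)$. Each label $t\ne t^*$ has $p(t)\le\frac12$, so the pmf of $t+N_1$ is at total variation distance at least $c$ from that of $T+N_1$. Pinsker's inequality gives $I_p(T;T+N_1)\ge cu$. By (\ref{eq:gamma}),
\begin{equation}\label{eq:upper}
\Gamma_p(Y)\le q\eps\,d_p(Z|T)-I_p(T;T+N)-cu.
\end{equation}

\emph{The auxiliary receiver.} From the definition,
\[
\Gamma_p(T+N,J)=\Gamma_p(J)-I_p(T;T+N)+I_p(J;T+N)\ge\Gamma_p(J)-I_p(T;T+N).
\]
We bound $\Gamma_p(J)$ using (\ref{eq:star}). If $B=0$, then $\mu(t|J)=1/q$ for all $t$. If $B=1$, then $\mu(t|J)\ge c$ for all $t$, since $\Pr(B=1|z)$ varies by a factor of at most $3$. Also $\mu(t)=1/q+O(\beta)$, and $B=1$ has probability at most $3\beta/2$ for every $z$. Bayes' rule now gives
\[
\E_p\log\frac{\mu(J|T)}{\mu(J|t^*)}\le C\beta u.
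\]

Next consider the event that $B=1$ and $(X_1,Z_2)$ takes a given value. Exactly one point $z$ with label $t^*$ has this value. The probabilities of the event under $p$ and under $\mu(\cdot|t^*)$ are both at most $3\beta/2$. They differ by at least
\[
\tfrac\beta2\,|p(z)-\mu(z|t^*)|-\tfrac{3\beta}2\,u.
\]
Summing the squared differences of their square roots over these events gives
\[
D(p_J\|\mu_{J|t^*})\ge c\beta\sum_{z:\,t(z)=t^*}\big(p(z)-\mu(z|t^*)\big)^2-C\beta u.
\]
With (\ref{eq:local}), we conclude that
\begin{equation}\label{eq:lower}
\Gamma_p(T+N,J)\ge c\beta\,d_p(Z|T)-I_p(T;T+N)-C\beta u.
\end{equation}

Choose $K$ so large that $c\beta\ge q\eps$ in (\ref{eq:lower}). Then choose $c_0$ so small that $C\beta$ in (\ref{eq:lower}) is at most the constant $c$ in (\ref{eq:upper}). The lemma follows. \hfill$\blacksquare$

\section{The genie's disclosure and the cross term}\label{app:errors}
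We prove Lemma \ref{lem:errors}. Put $a=q^2\eps$ and write $S=(S_1,S_2)$. Let $O=*$ with probability $(1-a)q^{-2}/P(S)$, and let $O=S$ otherwise. Given $O^n$, the vectors $S_1^n$ and $S_2^n$ are independent, and hence so are $Z_1^n$ and $Z_2^n$. For each $k$, $O$ is a view of $Z_k$ that equals $*$ with probability at least $1-2a$ for every input. By the erasure bound, it is a degraded version of $Z_k^{[2a]}$.

\emph{The first inequality.} Let $\mathcal B=\{i:B_i=1\}$. Then
\[
\DD(V_1+N,J)-\DD(\Omega)=\E\,D\Big(Q_{X_{2,\mathcal B}|\Omega^n}\,\Big\|\prod_{i\in\mathcal B}r_2(\cdot|S_{2,i})\Big).
\]
We can generate $\mathcal B$ as a subset of an independent random set $\mathcal A$ that contains each position with probability $2\beta$. Put $\mathcal G=(O^n,\mathcal A,S_{2,\mathcal A})$. The vector $\Omega^n$ is a function of $Z_1^n$, $\mathcal G$ and fresh randomness, so it is independent of $X_2^n$ given $\mathcal G$. Conditioning on $\mathcal G$, and then enlarging $\mathcal B$ to $\mathcal A$, bounds the last display by
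\[
\E\,D\Big(Q_{X_{2,\mathcal A}|\mathcal G}\,\Big\|\prod_{i\in\mathcal A}r_2(\cdot|S_{2,i})\Big)=\DD\big(Z_2^{[2\beta]},O\big)\le\DD\big(Z_2^{[2\beta+2a]}\big)\le C\beta\Delta_2.
\]
The equality holds because $\mathcal G$ has its reference distribution. The two inequalities are the erasure bound and Lemma \ref{lem:convex}.

\emph{The cross term.} Fix $i$ and let $\psi_k(x)=1_{\{X_{k,i}=x\}}-r_k(x|S_{k,i})$. Expand
\[
\ell(Z_i)=\sum_{x_1,x_2}\ell(S_{1,i},x_1,S_{2,i},x_2)\prod_k\big(r_k(x_k|S_{k,i})+\psi_k(x_k)\big).
\]
The term containing neither $\psi_1$ nor $\psi_2$ has mean $\E_\mu\ell$. The term containing only $\psi_k$ has mean $(\E_Q-\E_\mu)\ell_k(Z_{k,i})$, because $Z_{k,i}-S_{k,i}-S_{k',i}$ is a Markov chain. So the $i$th summand in (\ref{eq:bilinear}) is the mean of the term containing $\psi_1\psi_2$. In that term we may subtract $\min\ell$ from $\ell$, since $\sum_x\psi_k(x)=0$.

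Given $\mathcal H_i=(S_i,O_{\setminus i})$, the inputs $X_{1,i}$ and $X_{2,i}$ are independent. By Pinsker's inequality, the summand is therefore at most
\[
\omega\,\E\prod_k\big\|\E[\psi_k|\mathcal H_i]\big\|_1\le\omega\sum_k\E\,D\big(Q_{X_{k,i}|\mathcal H_i}\,\big\|\,r_k(\cdot|S_{k,i})\big)
\]
in absolute value. Given $(S_{k,i},O_{\setminus i})$, the state $S_{k',i}$ is independent of $X_{k,i}$. So the $k$th expected divergence is at most
\[
d(Z_{k,i};O_{\setminus i})\le d\big(Z_{k,i};Z^{[2a]}_{k,\setminus i}\big).
\]
Summing over $i$ and applying Lemma \ref{lem:convex} proves (\ref{eq:bilinear}). \hfill$\blacksquare$

\end{document}
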